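\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Hyp}{\mathbb H^2}
\newcommand{\RP}{\mathbb R\mathrm P^1}
\newcommand{\SL}{\mathrm{SL}(2,\R)}
\newcommand{\ncr}[1]{\|#1\|_{cr}}
\newcommand{\lmax}{\|\lambda\|_\infty}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mH}{\mathsf H}
\newcommand{\mS}{\mathsf S}
\newcommand{\mJ}{\mathsf J}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Sharp growth of the dilatation of minimal Lagrangian extensions]{Maximal surfaces in Anti-de Sitter space and the sharp growth of the dilatation of minimal Lagrangian extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

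\begin{abstract}
Let $K(\phi)$ be the maximal dilatation of the minimal Lagrangian extension of a quasisymmetric homeomorphism $\phi$. Seppi proved that $\ln K(\phi)\le C\ncr\phi$ for a non-explicit constant $C$. We show that the upper limit of $K(\phi)e^{-\ncr\phi}$, as $\ncr\phi\to\infty$, is exactly $\ln^2(1+\sqrt2)$. One can take $C=1$ outside a compact range of positive values of the norm, and this constant is optimal. For every $\phi$ we prove $K(\phi)\le178\,e^{\ncr\phi}$ and $\ln K(\phi)\le5\ncr\phi$.

We also find the optimal exponent in the lower bound for the width of the convex hull of a maximal surface in terms of its principal curvatures. This answers a question of Seppi in the negative.
\end{abstract}

\maketitle

\section*{Introduction}

An orientation-preserving homeomorphism $\phi$ of $\RP$ is quasisymmetric when its \emph{cross-ratio norm}
$$\ncr\phi=\sup_{cr(Q)=-1}\bigl|\ln|cr(\phi(Q))|\bigr|$$
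is finite. Bonsante and Schlenker \cite{BS10} showed that such a map has a unique quasiconformal minimal Lagrangian extension to $\Hyp$. We write $K(\phi)$ for its maximal dilatation. The extension is built from a maximal surface in Anti-de Sitter space which spans the graph of $\phi$. We write $\pm\lambda$ for the principal curvatures of this surface, and $w$ for the \emph{width} of its convex hull, that is, the supremum of the lengths of the timelike segments in the hull.

By comparing $\lmax$, $w$ and $\ncr\phi$, Seppi \cite{Sep16} proved that
\begin{equation}\label{seppi}\tag{$*$}
\ln K(\phi)\le C\ncr\phi
\end{equation}
for a universal constant $C$. His method gives no value for $C$. In \cite{Sep17} he asked for the best one, and showed that the upper limit of $\ln K(\phi)/\ncr\phi$ lies in $[2/\pi,\infty)$ as $\ncr\phi\to0$, and in $[\sqrt2/2,\infty)$ as $\ncr\phi\to\infty$. Trebeschi \cite{Tre25} extended the estimate for small norms to landslides, again with non-explicit constants. We know of no earlier explicit upper bound for $C$. In this paper we give one, and we determine the exact asymptotic growth of the largest possible dilatation.

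\subsection*{Principal curvatures and width}

It is shown in \cite{Sep16} that $\tan(w/2)\le\lmax\le C_1\tan w$ for some $C_1$. For the linearized problem, Diaf \cite{Dia24} obtained the analogue of $\lmax\le6w$. Our first result says that Seppi's lower bound is exact up to a factor $3$.

\begin{thmx}\label{A}
For every quasisymmetric $\phi$, one has $\lmax\le3\tan(w/2)$.
\end{thmx}

When $\lmax$ is close to $1$, \cite[Theorem 1.B]{Sep16} gives $\tan w\ge(1-\lmax)^{-1/M}$ for some $M$. That paper asks whether the exponent can be raised to $1$, up to a multiplicative constant. It cannot.

\begin{thmx}\label{B}
There is a constant $c>0$ such that, if $\epsilon=1-\lmax$ is small enough, then
$$\tan w\ge c\,(\epsilon\ln^2\epsilon)^{-1/\sqrt2}\,.$$
The exponent is optimal: as $\epsilon\to0$, the lower limit of $\ln\tan w/\ln(1/\epsilon)$ equals $1/\sqrt2$.
\end{thmx}

\subsection*{Dilatation and cross-ratio norm}

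Near the M\"obius transformations we prove the following.

\begin{thmx}\label{C}
$\displaystyle\limsup_{\ncr\phi\to0^+}\frac{\ln K(\phi)}{\ncr\phi}\le\frac3\pi$.
\end{thmx}

Our main theorem concerns large norms. It identifies both the exponent and the multiplicative constant.

\begin{thmx}\label{D}
$\displaystyle\limsup_{\ncr\phi\to\infty}K(\phi)\,e^{-\ncr\phi}=\ln^2(1+\sqrt2)=0.7768\ldots$
\end{thmx}

This value is approached by the power maps $x\mapsto\mathrm{sgn}(x)|x|^k$ as $k\to0$. Power maps were studied in \cite{Sep17} for $k\ge1$, and the ratio $\ln K/\ncr\phi$ tends to $0$ as $k\to\infty$. The two regimes differ because the cross-ratio norm is not invariant under taking inverses.

We also obtain explicit bounds with no restriction on the norm. The first has the same form as Lehtinen's bound \cite{Leh83} for the Beurling--Ahlfors extension.

\begin{thmx}\label{E}
For every quasisymmetric $\phi$,
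$$K(\phi)\le178\,e^{\ncr\phi}\qquad\text{and}\qquad\ln K(\phi)\le5\ncr\phi\,.$$
\end{thmx}

\begin{corx}\label{F}
There exist $0<\delta<\Delta<\infty$ such that
$$\ln K(\phi)\le\ncr\phi\qquad\text{whenever }\ncr\phi\notin[\delta,\Delta]\,.$$
No coefficient smaller than $1$ has this property. The best constant in \eqref{seppi} lies in $[1,5]$.
\end{corx}

We expect that \eqref{seppi} holds with $C=1$ for every $\phi$. We do not prove this in the range $[\delta,\Delta]$, and we do not compute $\delta$ and $\Delta$.

\subsection*{Outline of the main proofs}

As in \cite{Sep16}, Theorem \ref{A} is proved by studying the distance from a support plane. We replace the Schauder estimates by a gradient bound in the style of Modica \cite{Mod85}. We apply it at a maximum point of $\lambda$, in the spirit of Bonk's distortion theorem \cite{Bon90}.

Theorem \ref{E} rests on a maximum principle for a function of two points, a technique surveyed in \cite{And15}. It bounds the differential of the extension by its stretching at one fixed scale, where the cross-ratio norm can be used.

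For Theorems \ref{B} and \ref{D} we work in the flat metric defined by the second fundamental form. It is well known that $\chi=-\ln\lambda$ decays exponentially inside large flat discs, and that the moving frames are then close to those of a flat model \cite{Min92,DW15,Tam17}. We need a converse: if $\chi(p)$ is small, then $p$ is the centre of a flat disc of almost optimal radius, and the mean of $\chi$ on its boundary is sharply bounded. This mean controls the total distortion of a long row of symmetric quadruples, and one of them gives Theorem \ref{D}.

\subsection*{Organization of the paper}
Section \ref{s1} collects the background and two consequences of convexity. Section \ref{s2} contains the two-point maximum principle. Theorem \ref{A} is proved in Section \ref{s3}. Theorem \ref{B} and the upper bound in Theorem \ref{D} are proved in Section \ref{s4}. The remaining proofs are in Section \ref{s5}.

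\section{Maximal surfaces and their Gauss maps}\label{s1}

We use the matrix model, for which we refer to \cite{BS20}. Endow the real $2\times2$ matrices with the bilinear form such that $\ip AA=-\det A$. Then $\SL$ is the double cover of Anti-de Sitter space, and left and right multiplications are isometries. Put
$$\mH=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \mS=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \mJ=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
The conjugacy class of $\mJ$ is a copy of $\Hyp$, in which $\mJ$ is the point $i$ of the upper half-plane. The graph of $\phi$ is the curve at infinity formed by the rank one matrices $\xi$ with $\mathrm{im}\,\xi=\phi(\ker\xi)$.

\subsection{Known results}
Let $X:S\to\SL$ be a spacelike disc, with induced metric $I$, future unit normal $N$ and shape operator $B=dN$. We call $S$ \emph{admissible} if it is complete, $\mathrm{tr}B=0$, and the eigenvalues $\pm\lambda$ of $B$, with $\lambda\geq0$, satisfy $\lmax<1$. Its \emph{Gauss maps} are $\Phi_l=X^{-1}N$ and $\Phi_r=NX^{-1}$. We use the following facts.

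\begin{enumerate}
\item[(F1)] \cite{BS10,KS07} Taking the boundary at infinity gives a bijection between admissible surfaces (up to sign) and graphs of quasisymmetric maps $\phi$. The Gauss maps are harmonic diffeomorphisms onto $\Hyp$, and $\Phi=\Phi_r\circ\Phi_l^{-1}$ is the minimal Lagrangian extension of $\phi$.
\item[(F2)] \cite[Section 3]{BS10} The parallel surfaces $(X\pm N)/\sqrt2$ are convex and have the same boundary at infinity as $S$.
\item[(F3)] \cite{BS10,Sep16} For $\lambda_0<1$, pointed admissible surfaces with $\lmax\le\lambda_0$ form, up to isometry, a compact set for smooth convergence on compact subsets.
\item[(F4)] \cite{KS07} The second fundamental form is the real part of a holomorphic quadratic differential. The curvature of $S$ is $K_S=\lambda^2-1$, and $\Delta\ln\lambda=2K_S$ where $\lambda>0$.
\item[(F5)] \cite[Propositions 3.A and 4.B]{Sep16} One has $\tan w\le\sinh(\ncr\phi/2)$, or equivalently $\tan(w/2)\le\tanh(\ncr\phi/4)$. The function $\ln(1-\lambda)$ is Lipschitz on $S$, with a universal constant.
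\item[(F6)] \cite[Sections 1 and 3]{Sep16} The surface $S$ lies in the convex hull of its boundary. Each point of $S$ is at timelike distance at most $w/2$ from some support plane of the hull.
\end{enumerate}

Let $g_p$ be the isometry of $\Hyp$ given by the matrix $N(p)$. It sends $\Phi_l(p)$ to $\Phi_r(p)$. Identify $T_pS$ with $T_{\Phi_l(p)}\Hyp$ by $v\mapsto X^{-1}v$, and let $Jv=\Phi_lv=-v\Phi_l$ be the rotation by a right angle. Differentiating the Gauss maps gives
\begin{equation}\label{dgauss}
d\Phi_l=J+B\,,\qquad dg_p^{-1}\circ d\Phi_r=J-B\,.
\end{equation}
The operator $(J-B)(J+B)^{-1}$ is symmetric, with eigenvalues $(\frac{1+\lambda}{1-\lambda})^{\pm1}$. Hence $dg_p$ is the orthogonal factor in the polar decomposition of $d\Phi$, the metric $\Phi_l^*g_{\Hyp}+\Phi_r^*g_{\Hyp}$ is conformal to $I$, and
\begin{equation}\label{K}
K(\phi)=\sup\|d\Phi\|^2=\left(\frac{1+\lmax}{1-\lmax}\right)^2.
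\end{equation}

\subsection{Two consequences of convexity}
The tangent planes of the surfaces in (F2) are $(X\mp N)^\perp$. Their convexity therefore means that
\begin{equation}\label{convex}
\ip{X(p)\mp N(p)}{X(q)\pm N(q)}\le0\qquad\text{for all }p,q\in S\,.
\end{equation}
The sign is read from the Hessian in $q$ at $q=p$, which is $-(1-\lambda^2)I$.

\begin{lemma}\label{visual}
For $p\in S$ and $x\in\RP$, the visual angle between $g_p(x)$ and $\phi(x)$ at $\Phi_r(p)$ is at most $\pi/2$. In particular, the visual angle of an arc $U$ from $\Phi_l(p)$ and that of $\phi(U)$ from $\Phi_r(p)$ differ by at most $\pi$.
\end{lemma}
\begin{proof}
Normalize so that $N(p)=\mathrm{Id}$ and $\Phi_l(p)=\Phi_r(p)=\mJ$. Let $\xi$ have kernel $x$ and image $\phi(x)$. Letting $q$ go to infinity in \eqref{convex} gives $|\ip{N(p)}\xi|\le|\ip{X(p)}\xi|$, that is, $|\mathrm{tr}\,\xi|\le|\mathrm{tr}(\mJ\xi)|$. So the lines $x$ and $\phi(x)$ of $\R^2$ form an angle of at most $\pi/4$. The visual angle is twice this angle.
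\end{proof}

For $p\ne q$, let $d_l$ and $d_r$ be the lengths of the segments $[\Phi_l(p),\Phi_l(q)]$ and $[\Phi_r(p),\Phi_r(q)]$. Along each segment take the positive orthonormal frame whose first vector is the unit tangent. In these frames $dg_p$ and $dg_q$ are rotations, by angles $\theta$ and $\theta'$.

\begin{lemma}\label{angles}
$\left|\sin\frac{\theta-\theta'}2\right|\le\tanh\frac{d_l}2\tanh\frac{d_r}2$.
\end{lemma}
\begin{proof}
After an isometry, and up to a common change of sign of the angles, we have $\Phi_l(p)=\mJ$, $\Phi_l(q)=e^{d_l\mH/2}\mJ e^{-d_l\mH/2}$, and
$$N(p)=e^{\theta\mJ/2},\qquad N(q)=e^{d_r\mH/2}e^{\theta'\mJ/2}e^{-d_l\mH/2}.$$
Put $c=\cosh\frac{d_l}2\cosh\frac{d_r}2$ and $s=\sinh\frac{d_l}2\sinh\frac{d_r}2$. For $Z\in\R[\mJ]\cong\mathbb C$, the orthogonal projection of $e^{d_r\mH/2}Ze^{-d_l\mH/2}$ to $\R[\mJ]$ is $cZ-s\bar Z$. Using $X=-N\Phi_l$, we get
\begin{align*}
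\ip{N(p)}{N(q)}-\ip{X(p)}{X(q)}&=2s\cos\tfrac{\theta+\theta'}2\,,\\
\ip{N(p)}{X(q)}-\ip{X(p)}{N(q)}&=2c\sin\tfrac{\theta-\theta'}2\,.
\end{align*}
By \eqref{convex}, the first quantity bounds the absolute value of the second.
\end{proof}

\subsection{Symmetric quadruples}
Throughout the paper we set
$$a_0=\arcsinh1=\ln(1+\sqrt2)\,.$$
For disjoint closed arcs $U,U'\subset\RP$, let $d(U,U')$ be the distance between the half-planes which they bound. The cross-ratio of the four endpoints has modulus $\sinh^{\pm2}(d(U,U')/2)$, and passing to the two complementary arcs inverts $\sinh(d/2)$. Hence
\begin{equation}\label{norm}
e^{\ncr\phi}=\sup\left\{\sinh^2\tfrac12d(\phi(U),\phi(U'))\ :\ d(U,U')=2a_0\right\}.
\end{equation}
Shrinking the arcs increases both distances, so we may equally take the supremum over $d(U,U')\le2a_0$.

\section{Cross-ratio norm and a two-point maximum principle}\label{s2}

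We first bound the differential of $\Phi$ by its behaviour at a fixed scale.

\begin{prop}\label{twopoint}
Let $0<D\le2a_0$ and $A>0$. Suppose that $\sinh(d_r/2)\le A\tanh(d_l/2)$ for all pairs of points of $S$ with $d_l=D$. Then the same holds whenever $d_l\le D$, and $K(\phi)\le A^2$.
\end{prop}
\begin{proof}
Let $\omega(x)=2\arcsinh(A\tanh(x/2))$. Since $\omega'(0)=A$, the second claim follows from the first and \eqref{K}.

Suppose that $d_r-\omega(d_l)$ has a positive supremum on $\{d_l\le D\}$. The Gauss maps are bi-Lipschitz. So the supremum is finite, and along a maximizing sequence $d_l$ stays away from $0$ and $D$. By (F3), after replacing $S$ by a limit, $d_r-\omega(d_l)$ has a positive local maximum at a pair $(p,q)$ with $0<d_l<D$. At this pair put
$$t=\tanh(d_l/2),\qquad T=\tanh(\omega(d_l)/2),\qquad\rho=\omega'(d_l)\,.$$
Differentiating $\omega$, and using $t^2\le\tanh^2a_0=1/2$, we find
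\begin{equation}\label{omega}
\rho t=T(1-t^2),\qquad-\omega''=\tfrac T2\rho^2+\rho t\ge\tfrac T2(\rho^2+1)\,.
\end{equation}

Pull back the coframes dual to the frames of Lemma \ref{angles}. This gives covectors $\alpha_l,\beta_l,\alpha_r,\beta_r$ at $p$, and primed ones at $q$. The differential of $d_l$ is $\alpha_l'-\alpha_l$, and likewise for $d_r$. Since $(p,q)$ is critical, $\alpha_r=\rho\alpha_l$. Since $\Phi$ preserves area, $\beta_r=\sigma\alpha_l+\beta_l/\rho$ for some $\sigma$. The polar decomposition of this triangular matrix gives $\cos\theta>0$ and $\sigma=(\rho+1/\rho)\tan\theta$. The same holds at $q$.

Given a conformal chart $z=x+iy$ centred at $p$, identify a covector $\alpha$ with the number $\alpha(\partial_x)+i\alpha(\partial_y)$. Conformality says that $\alpha_l^2+\beta_l^2+\alpha_r^2+\beta_r^2=0$. The solutions of these equations are
$$(\alpha_l:\beta_l:\beta_r)=(\cos\theta:-\sin\theta\pm i\rho:\rho\sin\theta\pm i)\,,$$
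where the sign depends on the orientation of the chart. We can therefore choose charts $p(z)$ and $q(z)$ such that $\beta_l=\beta_l'=1$ and $\mathrm{Im}\,\alpha_l<0<\mathrm{Im}\,\alpha_l'$. Then
\begin{equation}\label{coef}
\begin{gathered}
|\mathrm{Im}\,\alpha_l|=\frac{\rho\cos\theta}{\rho^2+\sin^2\theta}\ge\frac{\rho\cos\theta}{\rho^2+1}\,,\\
|\beta_r|^2=\frac{1+\rho^2\sin^2\theta}{\rho^2+\sin^2\theta}\ge\sin^2\theta+\frac{\cos^2\theta}{\rho^2+1}\,,
\end{gathered}
\end{equation}
and similarly at $q$.

Regard $d_l$ and $d_r$ as functions of $z$ through the pair $(p(z),q(z))$. The Gauss maps are harmonic, so the Laplacians of these functions involve only the Hessian of the hyperbolic distance. At $z=0$,
$$\Delta d_r=\tanh\frac{d_r}2\,(|\beta_r|^2+|\beta_r'|^2)+\frac{|\beta_r-\beta_r'|^2}{\sinh d_r}\ge T(|\beta_r|^2+|\beta_r'|^2)\,,$$
and the same formula gives $\Delta d_l=2t$. By \eqref{omega} and \eqref{coef},
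\begin{align*}
\Delta(d_r-\omega(d_l))&\ge T(|\beta_r|^2+|\beta_r'|^2)-\omega''|\alpha_l-\alpha_l'|^2-2\rho t\\
&\ge\tfrac T2\left[(\sin\theta+\sin\theta')^2+(\cos\theta+\cos\theta')^2\right]-2T(1-t^2)\\
&=2T\left(t^2-\sin^2\tfrac{\theta-\theta'}2\right).
\end{align*}
This is positive by Lemma \ref{angles}, which is impossible at a maximum.
\end{proof}

\begin{prop}\label{explicit}
Let $\phi$ be quasisymmetric, $M=\ncr\phi$ and $b=1+\sqrt2$. Then
$$K(\phi)\le b^2\left(b+\sqrt{2b(1+e^{-M})}\right)^2e^M\,.$$
\end{prop}
\begin{proof}
Define $\eta$ by $\sinh\eta\,\sinh(a_0/2)=1$. Then $\sinh^2\eta=2b$ and $\cosh\eta=\coth(a_0/2)=b$. We claim that every pair $(p,q)$ with $d_l=a_0$ satisfies
$$d_r/2\le\eta+\arcsinh e^{M/2}.$$
The statement then follows from Proposition \ref{twopoint}, with $D=a_0$ and $A=b\sinh(\eta+\arcsinh e^{M/2})$.

We may assume $d_r>2\eta$. Draw the perpendiculars to $[\Phi_r(p),\Phi_r(q)]$ at distance $\eta$ from its endpoints. They bound two half-planes at distance $d_r-2\eta$, which contain $\Phi_r(p)$ and $\Phi_r(q)$ respectively. Call their arcs at infinity $\phi(U)$ and $\phi(U')$.

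The visual angle of $\phi(U)$ from $\Phi_r(p)$ is $\pi+2\arctan\sinh\eta$. By Lemma \ref{visual}, the visual angle of $U$ from $\Phi_l(p)$ is at least
$$2\arctan\sinh\eta=\pi-2\arctan\sinh(a_0/2)\,.$$
So the half-plane bounded by $U$ is within distance $a_0/2$ of $\Phi_l(p)$. The same holds for $U'$ and $q$. Thus $d(U,U')\le2a_0$, and \eqref{norm} proves the claim.
\end{proof}

\section{Surfaces with small principal curvatures}\label{s3}

In this section $S$ is admissible, $\lambda_0=\lmax$ and $\gamma=\sqrt{7/2}$.

\subsection{Gradient estimates}
By the Codazzi equation, $\nabla_vB$ has eigenvalues $\pm|\nabla\lambda|$ for every unit vector $v$ at a non-umbilical point. In particular $Y=|\nabla\lambda|^2=|\nabla B|^2/4$ extends smoothly to $S$.

\begin{lemma}\label{modica}
$Y\le\gamma^2(\lambda_0^2-\lambda^2)$.
\end{lemma}
\begin{proof}
Fix $\kappa>7/2$ and let $H=Y+\kappa\lambda^2$. Where $\lambda$ and $Y$ are positive, let $h$ be the value of $\Hess\lambda$ in the direction of $\nabla\lambda$. By (F4), $\Delta\lambda=2K_S\lambda+Y/\lambda$. Therefore
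\begin{align*}
|\Hess\lambda|^2&\ge h^2+(2K_S\lambda-h+Y/\lambda)^2,\\
\ip{\nabla\lambda}{\nabla\Delta\lambda}&=(6\lambda^2-2)Y+2hY/\lambda-Y^2/\lambda^2 .
\end{align*}
Bochner's formula gives $\frac12\Delta Y\ge h^2+(11\lambda^2-7)Y$. Since $\frac12\Delta\lambda^2=2Y+2K_S\lambda^2$, we obtain
\begin{equation}\label{H}
\tfrac12\Delta H\ge h^2+(2\kappa-7)Y-2\kappa\lambda^2 .
\end{equation}

By (F3), $H$ attains a maximum over all pointed admissible surfaces with $\lambda\le\lambda_0$. Suppose that $Y>0$ there. If $\lambda>0$, then $\nabla H=0$ gives $h=-\kappa\lambda$, so $\Delta H>0$. If $\lambda=0$, the point is an isolated umbilic, and passing to the limit in \eqref{H} again gives $\Delta H>0$. Both cases are impossible. So $Y=0$ at the maximum, and $H\le\kappa\lambda_0^2$ everywhere. Now let $\kappa\to7/2$.
\end{proof}

The next lemma is an instance of Yau's gradient estimate \cite{Yau75}.

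\begin{lemma}\label{yau}
If $u>0$ and $\Delta u=2u$ on $S$, then $|\nabla u|\le2u$.
\end{lemma}
\begin{proof}
Let $v=\ln u$ and $P=|\nabla v|^2$, so that $\Delta v=2-P$. By (F3) and Harnack's inequality, we may assume that $P$ attains a positive maximum. At that point $\nabla v$ is in the kernel of $\Hess v$. Bochner's formula then gives $0\ge(2-P)^2-P$, so $P\le4$.
\end{proof}

\subsection{Distance from a support plane}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that $\lambda_0>3\tan(w/2)$. A support plane of the convex hull is dual to a unit timelike vector $Z$, and the sine of the distance from it is $u=-\ip XZ\ge0$. With $n=-\ip NZ$, we have
$$\Hess u=u\,\mathrm{Id}+nB,\qquad n^2=1-u^2+|\nabla u|^2 .$$
In particular $\Delta u=2u$, and $u>0$ because $S$ is not a plane.

Apply (F6) along a sequence of points where $\lambda\to\lambda_0$. By (F3) and Lemma \ref{yau} we can pass to a limit of the surfaces and the planes. So we may assume that $\lambda(p)=\lambda_0$ and $u(p)=u_0=\sin d$, with $0<d\le w/2$.

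Follow a unit speed geodesic $c(r)$ from $p$ in the principal direction in which $nB$ is negative, oriented so that $u'(0)\le0$. Let $\beta=\pm\ip{B\dot c}{\dot c}$, with the sign chosen so that $\beta(0)=\lambda_0$. By Lemma \ref{modica}, $|\beta'|\le\gamma(\lambda_0^2-\beta^2)^{1/2}$. Hence $\beta\ge\lambda_0\cos\gamma r$ for $r\le r_1=\pi/(2\gamma)$.

As long as $u\le u_0$ and $r\leq r_1$, we have $|n|\ge\cos d$, and so
$$u''\le u-\lambda_0\cos d\cos\gamma r\le u-3u_0\cos\gamma r\,.$$
The function $\bar u=\frac{u_0}3(\cosh r+2\cos\gamma r)$ solves the corresponding equation, with $\bar u(0)=u_0$ and $\bar u'(0)=0$. It is smaller than $u_0$ on $(0,r_1]$. By comparison and continuity, $u\le\bar u$ and $u'\le\bar u'$ on all of $[0,r_1]$. At $r_1$ we get
$$u'+2u\le\tfrac{u_0}3(\sinh r_1+2\cosh r_1-2\gamma)<0\,,$$
because $\sinh r_1+2\cosh r_1<3.70$ and $2\gamma>3.74$. This contradicts Lemma \ref{yau}.
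\end{proof}

\section{Surfaces with large principal curvatures}\label{s4}

Let $S$ be admissible and $\chi=-\ln\lambda$. By (F4), away from the umbilics the metric $4\lambda I$ is flat and the principal directions are parallel for it. In this section all lengths and derivatives on $S$ refer to this metric. The equation in (F4) becomes
$$\Delta\chi=\sinh\chi\,.$$
Fix $p\in S$, and put
$$\epsilon=\chi(p),\qquad R=\ln(1/\epsilon),\qquad r=R-2\ln R\,.$$
We let $\epsilon\to0$. All constants and error terms are uniform in $(S,p)$. We denote by $I_0$ the modified Bessel function, which satisfies $I_0(\varrho)\sim e^\varrho/\sqrt{2\pi\varrho}$.

\subsection{A large flat disc}

\begin{lemma}\label{disc}
For small $\epsilon$, the disc $D_r=\{|z|\le r\}\subset\mathbb C$ immerses isometrically in $S$ with $0\mapsto p$. On this disc:
\begin{enumerate}
\item[(i)] $\chi(z)\le C\sqrt R\,\epsilon e^{|z|}\le CR^{-3/2}$;
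\item[(ii)] the mean $m(\varrho)$ of $\chi$ on $\{|z|=\varrho\}$ is at most $(1+o(1))\epsilon I_0(\varrho)$;
\item[(iii)] $|\nabla\chi|\le(1+o(1))\chi$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (F5), $|\nabla\ln\chi|\le C$ where $\chi\le1$. Suppose that the flat exponential map at $p$ is defined on $D_{r'}$ for some $r'\le r$, and that $\chi\le1/R$ there. Then $m''+m'/\varrho\le(1+R^{-2})m$. Hence, for $\varrho\le r'$,
$$m(\varrho)\le\epsilon I_0\bigl(\varrho\sqrt{1+R^{-2}}\bigr)\le e^{1/R}\epsilon I_0(\varrho)\,.$$
The bound on $\nabla\ln\chi$ gives $\chi(z)\le C(1+|z|)m(|z|)$. So (i) and (ii) hold on $D_{r'}$, and in particular $\chi\le1/(2R)$ there. Since $S$ is complete, flat geodesics extend as long as $\chi$ stays bounded. By continuity we reach $r'=r$.

For (iii), take any sequence of pointed surfaces with $\chi(q_j)\to0$. In flat coordinates centred at $q_j$, the functions $\chi/\chi(q_j)$ subconverge in $C^1_{loc}$ to a positive solution of $\Delta f=f$ on the plane. Such a solution is a positive superposition of exponentials $e^{v\cdot z}$ with $|v|=1$, and so $|\nabla f|\le f$.
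\end{proof}

We will use Gronwall's inequality in the following form. If $F'=F(\Omega+E(\tau))$, where $\Omega$ is a constant symmetric matrix, then
\begin{equation}\label{gronwall}
\|F(0)^{-1}F(\tau)-e^{\tau\Omega}\|\le\Bigl(\exp\int_0^\tau\|E\|-1\Bigr)\|e^{\tau\Omega}\|\,.
\end{equation}

\subsection{The width}

\begin{proof}[Proof of Theorem \ref{B}]
As in \cite{Sep16}, we use four points on the two lines of curvature through $p$. Take Euclidean coordinates $(x,y)$ on $D_r$ along the unit principal directions $e_1,e_2$. By Lemma \ref{disc}, up to errors $O(\chi)$ in the coefficients, the frame $(X,N,e_1,e_2)$ solves the symmetric system
\begin{align*}
2dX&=e_1dx+e_2dy,&2de_1&=(X+N)dx,\\
2dN&=e_1dx-e_2dy,&2de_2&=(X-N)dy.
\end{align*}
The integral of $\chi$ on any segment of $D_r$ is $O(R^{-1/2})$. So \eqref{gronwall} gives
$$-\ip{X(x,y)}{X(x',y')}=\frac{1+o(1)}2\left(\cosh\frac{x-x'}{\sqrt2}+\cosh\frac{y-y'}{\sqrt2}\right).$$
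Let $Z_1$ and $Z_2$ be the unit vectors in the directions of $X(r,0)+X(-r,0)$ and $X(0,r)+X(0,-r)$. They lie in the convex hull, and $0<-\ip{Z_1}{Z_2}\le Ce^{-r/\sqrt2}$. Hence they are joined by a timelike segment, and
$$\cos w\le Ce^{-r/\sqrt2}=C(\epsilon R^2)^{1/\sqrt2}.$$
Since $\epsilon\sim1-\lambda(p)$, letting $\lambda(p)\to\lmax$ proves the inequality.

For optimality, let $\phi(x)=x$ for $x\le0$ and $\phi(x)=e^\ell x$ for $x\ge0$. By \cite[Theorem A]{Sep17}, $\ln K(\phi)\sim\ell/\sqrt2$ as $\ell\to\infty$. By \eqref{K}, this means $-\ln(1-\lmax)\sim\ell/(2\sqrt2)$. It therefore suffices to prove that $\cos^2w\ge1/c$, where $c=\cosh^2(\ell/4)$.

Parametrize the graph by $\xi(x)=(\phi(x),1)^T(1,-x)$, and put $v=\sqrt{x\phi(x)}$. Then
$$-2\ip{\xi(x)}{\xi(x')}=(x-x')(\phi(x)-\phi(x'))=(v-v')^2+4c\,vv'\,\mathbf 1_{\{xx'<0\}}\,.$$
A dense set of points of the hull is represented by the vectors $Z_\mu=\int\xi\,d\mu$, where $\mu$ is a finitely supported positive measure with $\int d\mu\int v^2d\mu=1$. Put $\mu_\pm=\int_{\pm x>0}v\,d\mu$, so that $\mu_++\mu_-\le1$. For two such measures define
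$$V_{\mu\nu}=1-(\mu_++\mu_-)(\nu_++\nu_-),\qquad W_{\mu\nu}=2(\mu_+\nu_-+\mu_-\nu_+)\,.$$
Then $-\ip{Z_\mu}{Z_\nu}\ge V_{\mu\nu}+cW_{\mu\nu}$, with equality if $\mu=\nu$. Note that $V_{\mu\nu}+W_{\mu\nu}=1-(\mu_+-\mu_-)(\nu_+-\nu_-)$. So each of the nonnegative expressions $Q=W$ and $Q=V+W$ satisfies $Q_{\mu\mu}Q_{\nu\nu}\le Q_{\mu\nu}^2$. It follows that
$$\ip{Z_\mu}{Z_\mu}\ip{Z_\nu}{Z_\nu}\le c(V_{\mu\nu}+W_{\mu\nu})^2+(c^2-c)W_{\mu\nu}^2\le c\ip{Z_\mu}{Z_\nu}^2 .$$
This gives $\cos^2w\ge1/c$.
\end{proof}

\subsection{Finding a distorted quadruple}

\begin{prop}\label{upper}
If $\chi(p)=\epsilon$ at some point of $S$, then $e^{-\ncr\phi}\le(1+o(1))\,a_0^2\epsilon^2/4$.
\end{prop}
\begin{proof}
Fix $\eta>0$. From now on, constants may depend on $\eta$.

\smallskip
\emph{Step 1: frames.} By \eqref{dgauss}, we can rotate the coordinate $z=s+it$ on $D_r$ so that
$$\Phi_l^*g_{\Hyp}=\cosh^2\tfrac\chi2\,ds^2+\sinh^2\tfrac\chi2\,dt^2,\qquad
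\Phi_r^*g_{\Hyp}=\sinh^2\tfrac\chi2\,ds^2+\cosh^2\tfrac\chi2\,dt^2 .$$
Use the upper half-plane, and define $F_l,F_r:D_r\to\SL$ as follows. The map $F_l(z)$ sends $i$ to $\Phi_l(z)$, and the directions towards $\infty$ and $1$ to those of $d\Phi_l(\partial_s)$ and $d\Phi_l(\partial_t)$. The map $F_r(z)$ sends $i$ to $\Phi_r(z)$, and the directions towards $1$ and $0$ to those of $d\Phi_r(\partial_s)$ and $d\Phi_r(\partial_t)$. This is possible for a suitable choice of the sign of $t$.

Composing $\phi$ with M\"obius transformations, assume $F_l(0)=F_r(0)=\mathrm{Id}$. Then $g_z=F_r\,g_0\,F_l^{-1}$, where $g_0(x)=\frac{x-1}{x+1}$ is a quarter turn about $i$. Since $g_0^2(x)=-1/x$, Lemma \ref{visual} gives
\begin{equation}\label{trap}
-1/x\le F_r(z)^{-1}\circ\phi\circ F_l(z)\,(x)\le x\qquad\text{for all }x>0,\ z\in D_r\,.
\end{equation}

Both metrics have connection form $\varpi=\pm\frac12(\chi_sdt-\chi_tds)$, so
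\begin{equation}\label{MC}
\begin{aligned}
2F_l^{-1}dF_l&=\cosh\tfrac\chi2\,ds\,\mH+\sinh\tfrac\chi2\,dt\,\mS+\varpi\mJ\,,\\
2F_r^{-1}dF_r&=-\cosh\tfrac\chi2\,dt\,\mH+\sinh\tfrac\chi2\,ds\,\mS+\varpi\mJ\,.
\end{aligned}
\end{equation}
Let $\mu(s)$ be $R^{-2}$ plus the integral of $\chi$ on the vertical chord of $D_r$ through $s$. By Lemma \ref{disc}, $\mu(s)=O(R^{-1/2})$. We consider only $|s|\le L\sqrt r$, where $L=L(\eta)$ is chosen below. Then $e^{|s|}\,|\int_0^s\chi|=o(R^{-2})$, by Lemma \ref{disc}(i). Applying \eqref{gronwall} from $0$ to $s$, and then from $s$ to $s+it$, we obtain
\begin{equation}\label{frames}
F_l=e^{s\mH/2}\bigl(\mathrm{Id}+O(\mu(s))\bigr),\qquad
F_r=\begin{pmatrix}a&b\\c&d\end{pmatrix}=e^{-t\mH/2}+O\bigl(\mu(s)e^{|t|/2}\bigr).
\end{equation}

\smallskip
\emph{Step 2: averaging on the circle.} Let $z_\pm(s)=s\pm i\sqrt{r^2-s^2}$, and define
$$\xi_+(s)=\frac bd(z_+(s)),\qquad\xi_-(s)=\frac ca(z_-(s))\,.$$
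By \eqref{frames}, $\xi_\pm=o(1)$. The differentials of $b/d$ and $c/a$ are the off-diagonal entries of $F_r^{-1}dF_r$, divided by $d^2$ and $a^2$ respectively. By \eqref{MC} and Lemma \ref{disc}(iii), these entries have norm at most $(\frac12+o(1))\chi$. Moreover $\sqrt{r^2-s^2}=r-s^2/(2r)+o(1)$. Hence
$$e^{-s^2/(2r)}|d\xi_\pm|\le\left(\tfrac12+o(1)\right)e^{-r}\chi\,|dz_\pm|\,.$$

Let $V(\ell)$ be the sum of the total variations of $\xi_+$ and $\xi_-$ on $[-\ell,\ell]$. Fubini's theorem and Lemma \ref{disc}(ii) give
$$\int_0^{L\sqrt r}V(\ell)\,\frac\ell re^{-\ell^2/(2r)}d\ell\le\left(\tfrac12+o(1)\right)e^{-r}\,2\pi r\,m(r)\le(1+o(1))\,\epsilon\sqrt{\frac{\pi r}2}\,.$$
On the other hand, $\int_0^\infty(\ell^2/r)e^{-\ell^2/(2r)}d\ell=\sqrt{\pi r/2}$. So if $L$ is large enough, there is $\ell_0\in[\sqrt r/L,L\sqrt r]$ with $V(\ell_0)\le(1+\eta)\epsilon\ell_0$.

Lemma \ref{disc}(ii) also gives $\int_{D_r}\chi\le C\sqrt r\,R^{-2}$. By Fubini's theorem again, there is $\ell\in[\ell_0/(1+\eta),\ell_0]$ such that
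\begin{equation}\label{good}
\mu(\pm\ell)=O(R^{-2})\qquad\text{and}\qquad V(\ell)\le(1+\eta)^2\epsilon\ell\,.
\end{equation}

\smallskip
\emph{Step 3: passing to the boundary.} Put $G_+(s)=\phi(e^s)$ and $G_-(s)=1/\phi(-e^s)$. Let $\tau=R^{-7/4}$ and $n=\ell+\ln\tau$, so that $n\sim\ell$. We claim that $G_\pm$ are finite and increasing, and that
\begin{equation}\label{bdry}
\xi_\pm(-\ell)-C\epsilon R^{1/4}\le G_\pm(-n)\le G_\pm(n)\le\xi_\pm(\ell)+C\epsilon R^{1/4}.
\end{equation}
Replacing $\phi(x)$ by $1/\phi(-x)$, and the frames by $\mH F_l(\bar z)\mH$ and $\mS F_r(\bar z)\mS$, exchanges the two signs. So we treat only $G_+$. It is finite, hence increasing, by \eqref{trap} at $z=0$.

Evaluate the frames at $z_+(s)$, with $s=\pm\ell$. By \eqref{frames} and \eqref{good}, and since $R^{-2}=o(\tau)$, we have $F_l^{-1}(e^s\tau)\sim\tau$ and $F_l^{-1}(e^s/\tau)\sim1/\tau$. Then \eqref{trap} yields
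$$F_r^{-1}\phi(e^s\tau)\in[-2/\tau,2\tau],\qquad F_r^{-1}\phi(e^s/\tau)\in[-2\tau,2/\tau]\,.$$
Since $c/d=O(R^{-2})$, for $|y|\le2/\tau$ we have
$$F_r(y)-\xi_+(s)=\frac y{d^2(1+cy/d)}=(1+o(1))\frac y{d^2}\,.$$
Finally $\tau/d^2\le C\tau e^{-r}=C\epsilon R^{1/4}$. The first inclusion at $s=\ell$ and the second at $s=-\ell$ now give \eqref{bdry}.

\smallskip
\emph{Step 4: the quadruple.} By \eqref{good} and \eqref{bdry}, $G_\pm=o(1)$ on $[-n,n]$, and $G_++G_-$ increases on this interval by at most $((1+\eta)^2+o(1))\epsilon n$. The interval contains $\lfloor n/a_0\rfloor$ non-overlapping intervals of length $2a_0$. On one of them, say $[s_1,s_2]$, the increments $\delta_\pm$ of $G_\pm$ satisfy
$$\delta_++\delta_-\le((1+\eta)^2+o(1))\,a_0\epsilon\,.$$
The quadruple $(e^{s_1},e^{s_2},-e^{s_2},-e^{s_1})$ is symmetric, because $s_2-s_1=2a_0$. Up to inversion, the cross-ratio of its image has modulus
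$$\frac{\delta_+\delta_-}{(1-G_+(s_1)G_-(s_1))(1-G_+(s_2)G_-(s_2))}\le((1+\eta)^4+o(1))\frac{a_0^2\epsilon^2}4\,.$$
The left-hand side is at least $e^{-\ncr\phi}$, and $\eta$ is arbitrary.
\end{proof}

\section{Application: dilatation of minimal Lagrangian extensions}\label{s5}

\subsection{Power maps}
Let $\phi_k(x)=\mathrm{sgn}(x)|x|^k$, for $0<k<1$.

\begin{lemma}\label{power}
One has $K(\phi_k)\ge k^{-2}$ and $\liminf_{k\to0}k^{-2}e^{-\ncr{\phi_k}}\ge a_0^2$.
\end{lemma}
\begin{proof}
By uniqueness, the extension $\Phi$ commutes with $z\mapsto-\bar z$ and satisfies $\Phi(cz)=c^k\Phi(z)$ for $c>0$. So it preserves the imaginary axis and contracts it by the factor $k$. Since it preserves area, $K(\phi_k)\ge k^{-2}$.

Let $\mathcal L=dx\,dy/(x-y)^2$ be the Liouville measure. For disjoint arcs,
$$\mathcal L(U\times U')=\ln\bigl(1+\sinh^{-2}(d(U,U')/2)\bigr).$$
By \eqref{norm}, it suffices to prove that
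\begin{equation}\label{liminf}
\liminf_{j\to\infty} k_j^{-2}(\phi_{k_j}^*\mathcal L)(U_j\times U_j')\ge a_0^2
\end{equation}
whenever $k_j\to0$ and $d(U_j,U_j')=2a_0$. With $h=\frac12\ln|x/y|$, the density of $k^{-2}\phi_k^*\mathcal L$ with respect to $\mathcal L$ is
$$\frac{\sinh^2h}{\sinh^2kh}\ge k^{-2}\quad\text{if }xy>0,\qquad\qquad\frac{\cosh^2h}{\cosh^2kh}\quad\text{if }xy<0\,.$$

We may assume that the sequence in \eqref{liminf} has a finite limit. Write $U_j\times U_j'$ as the image of a fixed box under a M\"obius map $A_j$, and assume that $A_j^{-1}(0)$ and $A_j^{-1}(\infty)$ converge. By Fatou's lemma, the two limits separate almost every pair in the fixed box. In particular they are distinct. Dilations preserve the densities above, so we may assume that $A_j$ converges.

The limit arcs $U,U'$ lie on opposite sides of $\{0,\infty\}$. Let $2\alpha$ and $2\beta$ be their lengths in the coordinate $\ln|x|$. For $xy<0$ we have $\cosh^2h\,\mathcal L=dx\,dy/(4|xy|)$. So, by Fatou's lemma again, the limit in \eqref{liminf} is at least $\alpha\beta$. In particular $\alpha$ and $\beta$ are finite.

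Let $[s_1,s_2]$ and $[s_1',s_2']$ be the two arcs in the coordinate $\ln|x|$, and put $m=(\alpha+\beta)/2$ and $v=(\alpha-\beta)/2$. The condition $d(U,U')=2a_0$ reads
$$\sinh\alpha\sinh\beta=\cosh\tfrac{s_1-s_1'}2\cosh\tfrac{s_2-s_2'}2\,.$$
The left-hand side equals $\cosh^2m-\cosh^2v$, and the right-hand side is at least $\cosh^2v$. Hence
$$\cosh m\ge\sqrt2\cosh v=\cosh a_0\cosh v\ge\cosh\sqrt{a_0^2+v^2}\,,$$
where the last step compares a hyperbolic right triangle with the Euclidean one having the same legs. Thus $\alpha\beta=m^2-v^2\ge a_0^2$.
\end{proof}

\subsection{Proofs of the dilatation bounds}

\begin{proof}[Proof of Theorem \ref{C}]
Let $0<\ncr{\phi_j}\to0$, and let $\lambda_j>0$ be the supremum of $\lambda$ on the corresponding surface $S_j$. By Theorem \ref{A} and (F5), $\lambda_j\to0$. By \eqref{K}, $\ln K(\phi_j)\sim4\lambda_j$.

Use the disc model $\mathbb D$. Choose $p_j\in S_j$ with $\lambda(p_j)/\lambda_j\to1$, and normalize so that $\Phi_l(p_j)=0$. Along a subsequence, the pointed surfaces converge to a plane and the maps $\Phi_l$ to an isometry. By Lemma \ref{modica}, the tensors $B/\lambda_j$ are uniformly Lipschitz, so they subconverge to a traceless Codazzi tensor. By \eqref{dgauss}, the symmetric factor of $d\Phi$ is $\mathrm{Id}-2JB+O(\lambda_j^2)$. Hence the Beltrami coefficients $\mu_j$ of the extensions satisfy
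$$\mu_j/(2\lambda_j)\to\nu=(1-|z|^2)^2\,\overline{f(z)}$$
boundedly and pointwise, where $f$ is holomorphic and $|f(0)|=1$.

Post-compose $\phi_j$ with a M\"obius map so that it fixes $1$, $i$ and $-1$. By the variational formula of Ahlfors and Bers \cite{AB60}, $\phi_j=\mathrm{id}+2\lambda_jV+o(\lambda_j)$ on the circle. Here $V$ is continuous on $\overline{\mathbb D}$, $\bar\partial V=\nu$, and $V(e^{i\theta})=ie^{i\theta}v(\theta)$ with $v$ real. By Stokes' theorem,
$$\left|\int_0^{2\pi}v\,e^{2i\theta}d\theta\right|=\left|\oint V\,dz\right|=2\left|\int_{\mathbb D}\nu\right|=\frac{2\pi}3\,.$$

Let $Q_\theta$ be the inscribed square with a vertex at $e^{i\theta}$. Differentiating the cross-ratio gives $\ln|cr(\phi_j(Q_\theta))|=\pm2\lambda_jW(\theta)+o(\lambda_j)$, where
$$W(\theta)=v(\theta)-v(\theta+\tfrac\pi2)+v(\theta+\pi)-v(\theta+\tfrac{3\pi}2)\,.$$
Now $8\pi/3=|\int_0^{2\pi}We^{2i\theta}d\theta|\le4\max|W|$. Therefore $\ncr{\phi_j}\ge(4\pi/3-o(1))\lambda_j$, which proves the theorem.
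\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
By \eqref{K}, $K(\phi)=\sup_S\coth^2(\chi/2)$. So Proposition \ref{upper} gives $K(\phi)e^{-\ncr\phi}\le a_0^2+o(1)$ as $K(\phi)\to\infty$. If instead $K(\phi)$ stays bounded while $\ncr\phi\to\infty$, the product tends to $0$. Hence the upper limit is at most $a_0^2$.

Lemma \ref{power} gives the opposite inequality, since $\ncr{\phi_k}\to\infty$ as $k\to0$ by Proposition \ref{explicit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
Let $M=\ncr\phi$. The coefficient of $e^M$ in Proposition \ref{explicit} is decreasing in $M$. It is less than $178$ at $M=0$, which proves the first inequality. It is less than $141<e^5$ at $M=5/4$. So for $M\ge5/4$ we get $\ln K(\phi)\le M+5\le5M$.

The function $\tanh5x/\tanh x$ is decreasing, and it exceeds $3.02$ at $x=5/16$. So for $M\le5/4$, Theorem \ref{A} and (F5) give
$$\lmax\le3\tanh(M/4)\le\tanh(5M/4)\,.$$
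By \eqref{K}, this says that $\ln K(\phi)\le5M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{F}]
Since $3/\pi<1$ and $a_0^2<1$, the inequality follows from Theorems \ref{C} and \ref{D}. As $k\to0$, we have $\ln K(\phi_k)=\ncr{\phi_k}+O(1)$, so the coefficient $1$ cannot be lowered. The upper bound $5$ is part of Theorem \ref{E}.
\end{proof}

\end{document}
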